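\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\con}{\mathsf{sup}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\lift}{\mathsf{lift}}

\title{A Short Proof of Partial Univalence\\ in $n$-truncated Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

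\begin{document}
\maketitle

\begin{abstract}
Sattler and Vezzosi showed that type theory can have all types $n$-truncated while its universes are univalent for $(n-1)$-types. Their model interprets universes by a higher inductive family, and the hard step is to bound the truncation level of its total space. They do this by computing the identity types of the family and proving a theorem on pushouts along monomorphisms.

We give a proof that needs neither. Every map from a fiber of the point constructor to a conditionally contractible type is constant. This property passes to identity types, and it lets us push truncation levels forward along the constructor. The argument consists of three short lemmas and one induction, for all $n \geq 0$ at once. We recover the model construction and the consistency result in their original generality.
\end{abstract}

\section{Introduction, Motivation, and Overview}

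Two well-known principles compete to describe the identity types of Martin-L\"of type theory. Uniqueness of identity proofs (UIP) says that each of them has at most one element. Univalence says that identifications between types are the same as equivalences~\cite{hott}. They cannot both hold, since the Booleans have two automorphisms. This obstruction disappears if univalence is required only of propositions. More generally, the equivalences between two $(n-1)$-types form an $(n-1)$-type, as an identity type of an $n$-truncated universe must.

Sattler and Vezzosi~\cite{SV} proved that such \emph{partial univalence} is consistent with $n$-truncatedness for every $n \geq 0$. Their main theorem turns a suitable model of type theory into one where all types are $n$-truncated and all universes are univalent for $(n-1)$-types. A type of the new model is an $n$-type together with a code for it. The codes form a higher inductive family, with a point constructor for the type formers and a path constructor identifying any two codes of an $(n-1)$-type. Partial univalence is immediate from this. The difficulty is to show that the total space $V$ of the family is $n$-truncated.

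The proof in~\cite{SV} has three parts. It describes the identity types of the family in terms of joins, by the encode-decode method. It then presents the identity types of $V$ as pushouts along monomorphisms. Finally, it shows by descent that such pushouts preserve truncation levels. The first and last parts occupy the two appendices of the long version.

In this paper we replace all three parts by one short argument. Let $Q$ be the proposition that a given type is $(n-1)$-truncated. If $Q$ holds, its codes are unique and the truncation level is controlled by univalence. If $Q$ fails, the path constructor does not apply and ordinary induction works. We cannot decide $Q$, but a substitute for the case distinction survives: to construct an element of a type that $Q$ would make contractible, we may assume that a code comes from the point constructor. We show that the same holds for paths between codes, and for all higher paths. This suffices because the truncation statements we need are types of just this kind.

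Section~\ref{sec:connected} contains two lemmas on connected types, and Section~\ref{sec:universe} applies them to $V$. In Section~\ref{sec:model} we derive the main theorem (Theorem~\ref{thm:model}) and consistency (Corollary~\ref{cor:consistency}). The universe and the passage from it to a model are those of~\cite{SV}; we prove everything we need about them. Section~\ref{sec:related} discusses the origin of the ingredients. We do not revisit the separate result of~\cite{SV} on homotopy canonicity.

\section{Conditionally Contractible and Connected Types}
\label{sec:connected}

We work informally in type theory with dependent sums and products, identity types, a unit type, finite coproducts, function extensionality, and universes $\UU_0, \UU_1, \ldots$. Judgmental equality is written $\equiv$ and the identity type is written $=$. Existence statements are read as dependent sums and are never truncated.

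We freely use the descriptions of identity types in~\cite[Chapter~2]{hott} and the closure properties of $k$-types in~\cite[Section~7.1]{hott}, in each case only those that do not need univalence. For $f : A \to B$, the fibers of $\ap_f : (a_0 = a_1) \to (f(a_0) = f(a_1))$ are identity types of a fiber of $f$. Precisely, \cite[Lemma~4.2.5]{hott} gives
\begin{equation} \label{eq:fiber}
\fib_{\ap_f}(q) \;\simeq\; \bigl((a_0, q) =_{\fib_f(f(a_1))} (a_1, \refl)\bigr).
\end{equation}

\begin{definition}[Partial univalence]
Let $P$ be a propositional family over a universe $\UU$. A family $Y : X \to \UU$ is \emph{univalent for $P$} if the canonical map $(x_0 = x_1) \to (Y(x_0) \simeq Y(x_1))$ is an equivalence whenever $P(Y(x_0))$ and $P(Y(x_1))$ hold. For $Y$ the identity, we say this of $\UU$ itself.
\end{definition}

We assume throughout that the universes are univalent for contractible types. For the rest of this section, fix a proposition $Q$.

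\begin{definition}[Connectedness] \label{def:connected}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A type $Z$ is \emph{$Q$-contractible} if $Q$ implies that $Z$ is contractible.
\item A map $g : K \to Z$ is \emph{constant} if there is $z : Z$ with $g(x) = z$ for all $x : K$.
\item A type $K$ is \emph{$Q$-connected} if every map from $K$ to a $Q$-contractible type is constant. A map is \emph{$Q$-connected} if all its fibers are.
\end{enumerate}
\end{definition}

Note that a constant map comes with a value $z$, even when no element of $K$ is known.

Any product of $Q$-contractible types is $Q$-contractible. So is the type $\UU^Q$ of all $Q$-contractible types in a universe $\UU$ containing $Q$. Indeed, if $Q$ holds, then $\UU^Q$ is the type of contractible types in $\UU$. It contains the unit type, and any two of its elements are equal by univalence.

\begin{lemma} \label{lem:paths}
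If $K$ is $Q$-connected, then so is $a = b$ for all $a, b : K$.
\end{lemma}

\begin{proof}
Let $Z$ be $Q$-contractible and $g : (a = b) \to Z$. The family
\[
D(x) \defeq \bigl((a = x) \to Z\bigr)
\]
is a map $K \to \UU^Q$, hence constant. So there are a type $Y$ and equivalences $\epsilon_x : D(x) \simeq Y$ for $x : K$. Put $h_x \defeq \epsilon_x^{-1}(\epsilon_b(g)) : D(x)$, so that $h_b = g$. By path induction, $h_x(p) = h_a(\refl)$ for all $x : K$ and $p : a = x$. Taking $x \defeq b$ shows that $g$ is constant.
\end{proof}

\begin{lemma} \label{lem:push}
Let $f : A \to B$ be $Q$-connected and $k \geq -2$. Suppose that $A$ is $k$-truncated, and that $B$ is $k$-truncated if $Q$ holds. Then $B$ is $k$-truncated.
\end{lemma}

\begin{proof}
To give a section of a family $D$ of $Q$-contractible types over $B$, it suffices to give $D(f(a))$ for all $a : A$. For then transport yields a map $\fib_f(b) \to D(b)$ for each $b : B$, and we take its constant value. We now induct on $k$.

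For $k = -2$, let $a_0$ be the center of $A$. The types $f(a_0) = b$ are $Q$-contractible, and they are inhabited for $b \equiv f(a)$. Thus $f(a_0)$ is a center of $B$.

For $k \geq -1$, we must show that $b_0 = b_1$ is $(k-1)$-truncated for $b_0, b_1 : B$. This is a proposition implied by $Q$, so it is $Q$-contractible. We may therefore assume $b_0 \equiv f(a_0)$, and then $b_1 \equiv f(a_1)$. The map $\ap_f : (a_0 = a_1) \to (b_0 = b_1)$ is $Q$-connected by~\eqref{eq:fiber} and Lemma~\ref{lem:paths}. Its source is $(k-1)$-truncated, and so is its target if $Q$ holds. The induction hypothesis applies.
\end{proof}

\begin{remark}[Sizes]
Formally, $Q$-connectedness has one instance for each universe $\UU_m$ in which $Z$ may lie. Lemma~\ref{lem:paths} derives instance $m$ of its conclusion from instance $m+1$ of its premise, for $m$ large enough to contain $K$ and $Q$. We will prove every instance in Lemma~\ref{lem:constructor}. This is all that is needed when $k$ is an external number, as it is in the main theorem.

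An internal $k$ is no harder. Let $J$ be the type of Definition~\ref{def:W} with a single index, shapes $Q + K$, no positions, and proposition $Q$. It is $Q$-contractible and no larger than $K$ and $Q$. By recursion, every map from $K$ to a $Q$-contractible type factors through $K \to J$. So all instances follow from the one for the universe of $K$ and $Q$.
\end{remark}

\section{The $n$-truncated Partially Univalent Universe}
\label{sec:universe}

Fix $n \geq 0$. We write $\UU^{\leq n}$ for the type of $n$-types in a universe $\UU$, and $\Sigma F$ for the total space of a family $F$. The definitions in this section are taken from~\cite{SV}.

\subsection{Indexed Containers}

\begin{definition}[Indexed container~\cite{containers}]
An \emph{$I$-indexed container} $C$ consists of types $S(i)$ of \emph{shapes} for $i : I$, and types $\Pos(i,s,j)$ of \emph{positions} for $i, j : I$ and $s : S(i)$. Its \emph{extension} sends a family $F$ over $I$ to the family
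\[
\Ext_C(F)(i) \defeq \sum_{s : S(i)} \; \prod_{j : I} \Pos(i,s,j) \to F(j).
\]
The \emph{children} of $(i,s,t) : \Sigma \Ext_C(F)$ are the elements $(j, t(j,p)) : \Sigma F$ for $j : I$ and $p : \Pos(i,s,j)$.
\end{definition}

\begin{definition}[Retaining $n$-truncatedness]
The container $C$ \emph{retains $n$-truncatedness} if the following holds for all $F$ and all $e_0, e_1 : \Sigma \Ext_C(F)$. If $u_0 = u_1$ is $(n-1)$-truncated for every child $u_0$ of $e_0$ and every child $u_1$ of $e_1$, then $e_0 = e_1$ is $(n-1)$-truncated.
\end{definition}

\begin{example}[Basic type formers] \label{ex:containers}
Each basic type former preserves $n$-types and gives a $\UU^{\leq n}$-indexed container. A shape over $X$ is a tuple of arguments with a path from the resulting type to $X$. A position over $Y$ selects one of the argument types and gives a path from it to $Y$. For dependent products, shapes are triples $(A, B, q)$ with $q : (\prod_{a:A} B(a)) = X$, and the type of positions is $(A = Y) + \sum_{a:A} (B(a) = Y)$.

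Contracting these paths, we find that $\Sigma \Ext_C(F)$ is equivalent to
\[
\begin{array}{ll}
1 & \text{for a fixed $n$-type, such as the unit or empty type,} \\[2pt]
\Sigma F \times \Sigma F & \text{for binary coproducts,} \\[2pt]
\sum_{(A,u) : \Sigma F} (A \to \Sigma F) & \text{for dependent sums and products,} \\[2pt]
\sum_{(A,u) : \Sigma F} A \times A & \text{for identity types.}
\end{array}
\]
The components in $\Sigma F$ are children. An identity type of any of these is built by dependent sums and products from identity types between children and, in the last case, identity types of an $n$-type. So all these containers retain $n$-truncatedness.

The property is also closed under finite coproducts of containers. The type $\Sigma \Ext_C(F)$ is then the coproduct of those for the summands. Identity types across summands are empty, hence $(n-1)$-truncated as $n \geq 0$.
\end{example}

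\subsection{The Point Constructor is Connected}

Fix an $I$-indexed container $C$ and a propositional family $P$ over $I$.

\begin{definition}[Partially propositional W-type] \label{def:W}
The higher inductive family $W$ over $I$ is generated by:
\begin{enumerate}[label=(\roman*)]
\item a point constructor $\con : \Ext_C(W)(i) \to W(i)$ for $i : I$,
\item a path $w_0 = w_1$ for all $i : I$ with $P(i)$ and all $w_0, w_1 : W(i)$.
\end{enumerate}
\end{definition}

As usual, $W$ has the size of $I$, $C$ and $P$, and eliminates into families of any size. Write
\[
V \defeq \Sigma W, \qquad E \defeq \Sigma \Ext_C(W), \qquad \sigma : E \to V, \quad \sigma(i,c) \defeq (i, \con(c)).
\]
We use induction only for families $D$ over $V$ such that $D(i,w)$ is a proposition if $P(i)$. The path constructor case is then automatic. Thus a section of $D$ is defined by giving its value at each $\sigma(e)$ in terms of its values at the children of $e$. In this section, the $\beta$-law for this rule is needed only up to a path.

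\begin{lemma} \label{lem:constructor}
For $v \equiv (i,w) : V$, the fiber $\fib_\sigma(v)$ is $P(i)$-connected.
\end{lemma}

\begin{proof}
Let $\UU$ be any sufficiently large universe. The type
\[
D(v) \defeq \prod_{Z : \UU^{P(i)}} \bigl(\fib_\sigma(v) \to Z\bigr) \to Z
\]
is contractible if $P(i)$. So induction gives a section $r$ of $D$ with
\[
r(\sigma(e))(Z, g) = g(e, \refl).
\]
By path induction on $p : \sigma(e) = v$, we get $g(e,p) = r(v)(Z,g)$ for all $Z : \UU^{P(i)}$ and $g : \fib_\sigma(v) \to Z$. This says that $g$ is constant with value $r(v)(Z,g)$.
\end{proof}

\subsection{$V$ is $n$-truncated}

If $P(i_1)$ holds, then $W(i_1)$ is a proposition. In that case the first projection induces an equivalence
\begin{equation} \label{eq:proj}
\bigl((i_0,w_0) =_V (i_1,w_1)\bigr) \;\simeq\; (i_0 = i_1).
\end{equation}

\begin{theorem} \label{thm:truncated}
Suppose that $C$ retains $n$-truncatedness, and that $i_0 = i_1$ is $(n-1)$-truncated for all $i_0, i_1 : I$ with $P(i_1)$. Then $V$ is $n$-truncated.
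\end{theorem}

\begin{proof}
We show by induction on $v_0 : V$ that $v_0 = v_1$ is $(n-1)$-truncated for all $v_1 : V$. As this is a proposition, we may assume $v_0 \equiv \sigma(e_0)$ and, by a second induction, $v_1 \equiv \sigma(e_1)$. Let $i_0, i_1$ be their indices and put $Q \defeq P(i_1)$. Consider
\[
\ap_\sigma : (e_0 = e_1) \to (v_0 = v_1).
\]
\begin{itemize}
\item Its source is $(n-1)$-truncated, by the induction hypothesis for the children of $e_0$ and because $C$ retains $n$-truncatedness.
\item If $Q$ holds, its target is $(n-1)$-truncated by~\eqref{eq:proj}.
\item Its fibers are identity types of $\fib_\sigma(v_1)$ by~\eqref{eq:fiber}, so they are $Q$-connected by Lemmas~\ref{lem:constructor} and~\ref{lem:paths}.
\end{itemize}
By Lemma~\ref{lem:push}, the target is $(n-1)$-truncated.
\end{proof}

Specializing the index type gives the main technical result of~\cite[Section~3]{SV}.

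\begin{corollary} \label{cor:universe}
Let $\UU$ be univalent for $(n-1)$-types and $I \defeq \UU^{\leq n}$. Suppose that $C$ retains $n$-truncatedness and that $P(X)$ implies that $X$ is an $(n-1)$-type. Then $V$ is $n$-truncated, and it is univalent for $P$ when decoded by the first projection.
\end{corollary}

\begin{proof}
Let $X_0, X_1 : \UU^{\leq n}$ with $P(X_1)$. To show that $X_0 = X_1$ is $(n-1)$-truncated, we may assume that it has an element, since $n - 1 \geq -1$. Then $X_0$ and $X_1$ are both $(n-1)$-types. By univalence, $X_0 = X_1$ is equivalent to $X_0 \simeq X_1$, a subtype of the $(n-1)$-type $X_0 \to X_1$. So Theorem~\ref{thm:truncated} applies.

If $P(X_0)$ and $P(X_1)$ hold, the canonical map from $(X_0,w_0) = (X_1,w_1)$ to $X_0 \simeq X_1$ is the composite of~\eqref{eq:proj} with the univalence equivalence of $\UU$.
\end{proof}

\section{From the Universe to Models of $n$-truncated Type Theory}
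\label{sec:model}

We now carry out the model construction of~\cite[Section~4]{SV}, with $n \geq 0$ an external number. Models are based on categories with families (cwfs)~\cite{dybjer}. A choice $T$ of type formers consists of type forming operations, term forming operations, and equations between terms, all stable under substitution. It always includes the basic type formers of Example~\ref{ex:containers}.

\begin{definition}[Model~\cite{2ltt,SV}]
A \emph{cwf hierarchy} with type formers $T$ on a category $\CC$ is a sequence $\Ty_0 \to \Ty_1 \to \cdots$ of cwf structures on $\CC$ with type formers $T$, whose \emph{lifting maps} preserve $T$ strictly. A \emph{model} is such a hierarchy with global types $\UU_i$ in $\Ty_{i+1}$ and isomorphisms $\El_i : \Tm_{i+1}(\Gamma, \UU_i) \cong \Ty_i(\Gamma)$ natural in $\Gamma$.

A model is \emph{$n$-truncated} if every type has a proof of $n$-truncatedness, naturally in the context. It is \emph{univalent for $(n-1)$-types} if every $\UU_i$ is.
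\end{definition}

The lifting maps induce internal functions $\lift : \UU_i \to \UU_{i+1}$, and the type forming operations of $T$ induce internal operations on $\UU_i$. Suppose these restrict to $\UU_i^{\leq n}$. A \emph{$T$-structure} on a family $F$ over $\UU_i^{\leq n}$ consists of corresponding operations on $\Sigma F$ that the first projection preserves strictly. For dependent products, this is a function
\[
\pi_{A,B} : F(A) \to \Bigl(\prod_{a:A} F(B(a))\Bigr) \to F\Bigl(\prod_{a:A} B(a)\Bigr)
\]
for all $A$ and $B$. For a container $C$, a \emph{$C$-algebra structure} on $F$ is a fiberwise map $\alpha : \Ext_C(F) \to F$. A fiberwise map $h$ is a \emph{strict morphism} from $\alpha$ to $\alpha'$ if $h(\alpha(s,t)) \equiv \alpha'(s, h \circ t)$.

\begin{definition}[Benign type formers~\cite{SV}] \label{def:benign}
The choice $T$ is \emph{$n$-benign} if, naturally in the model and for every $i$:
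\begin{enumerate}[label=(\roman*)]
\item its type forming operations restrict to $\UU_i^{\leq n}$, and $\lift$ preserves these restrictions strictly;
\item there is a global $\UU_i^{\leq n}$-indexed container $C_i$ of size $i+1$ whose algebra structures correspond to $T$-structures;
\item $C_i$ retains $n$-truncatedness.
\end{enumerate}
The correspondence in (ii) means that an algebra structure $\alpha$ gives a $T$-structure $\alpha^\flat$, a $T$-structure $\pi$ gives an algebra structure $\pi^\sharp$, and a strict morphism from $\alpha$ to $\pi^\sharp$ carries $\alpha^\flat$ strictly to $\pi$.
\end{definition}

The strictness clauses are implicit in~\cite{SV}, where they are used, as here, to construct the lifting maps.

\begin{example} \label{ex:benign}
The basic type formers are $n$-benign. The proofs that they preserve $n$-types use only the basic type formers and function extensionality, so lifting preserves them. This gives (i), and Example~\ref{ex:containers} gives the containers and (iii).

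We spell out (ii) for dependent products; the other cases are the same with different argument lists. Put $\alpha^\flat(u,v) \defeq \alpha((A,B,\refl), [u,v])$, where $[u,v]$ is defined on positions by case distinction and path induction. Define $\pi^\sharp((A,B,q),t)$ by path induction on $q$, applying $\pi$ to the values of $t$ at the reflexivity positions. A strict morphism $h$ from $\alpha$ to $\pi^\sharp$ then satisfies
\[
h(\alpha^\flat(u,v)) \equiv \pi^\sharp\bigl((A,B,\refl), h \circ [u,v]\bigr) \equiv \pi\bigl(h(u), \lambda a.\, h(v(a))\bigr).
\]
Axioms such as function extensionality form no types and contribute the empty container.
\end{example}

We say that a model \emph{has partially propositional W-types} if it supports Definition~\ref{def:W} in every size, with a judgmental $\beta$-law for $\con$. The statement of the main theorem in~\cite{SV} leaves its higher inductive types implicit. Its proof uses these W-types and pushouts, and the corollary following it lists both. We assume only the W-types.

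\begin{theorem} \label{thm:model}
Let $n \geq 0$, and let $T$ be $n$-benign and include function extensionality. Let $\Ty$ be a model on $\CC$ with type formers $T$ that is univalent for $(n-1)$-types and has partially propositional W-types. Then $\CC$ carries a model $\Ty'$ with type formers $T$ that is $n$-truncated and univalent for $(n-1)$-types, together with a morphism $\Ty' \to \Ty$ of cwf hierarchies with type formers $T$.
\end{theorem}

\begin{proof}
\emph{Codes.}
By external recursion on $i$, we define global $n$-types $V_i$ of size $i+1$. Each $V_j$ with $j < i$ gives, after lifting, an element of $\UU_i^{\leq n}$. Let $C_i'$ be the coproduct of $C_i$ with the containers for these $i$ fixed types. It retains $n$-truncatedness by Example~\ref{ex:containers}. Let $W_i$ be the family of Definition~\ref{def:W} for $C_i'$, with $P(X)$ saying that $X$ is an $(n-1)$-type, and put $V_i \defeq \Sigma W_i$. By Corollary~\ref{cor:universe}, $V_i$ is $n$-truncated and univalent for $(n-1)$-types. The constructor $\con$ gives $W_i$ a $C_i$-algebra structure $\alpha_i$, and it gives $V_i$ a code for each $V_j$ with $j < i$.

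\emph{Types and terms.}
Put $\Ty_i'(\Gamma) = \Tm_{i+1}(\Gamma, V_i)$, and let $d_i : \Ty_i' \to \Ty_i$ be the projection to $\UU_i$ followed by $\El_i$. Define the terms and the context extension of $A \in \Ty_i'(\Gamma)$ to be those of $d_i(A)$. This is a cwf structure. The $T$-structure $\alpha_i^\flat$ interprets the type forming operations, and $d_i$ preserves them strictly. Since terms are shared, the term forming operations and their equations are inherited from $\Ty_i$.

\emph{Lifting.}
Consider the family $G(X) \defeq W_{i+1}(\lift(X))$ over $\UU_i^{\leq n}$. It is a proposition whenever $X$ is an $(n-1)$-type. By Definition~\ref{def:benign}(i), $\alpha_{i+1}^\flat$ restricts to a $T$-structure $\pi$ on $G$. Together, $\pi^\sharp$ and the codes in $V_{i+1}$ for $V_j$ with $j < i$ make $G$ a $C_i'$-algebra. Recursion gives a fiberwise map $h : W_i \to G$. By the judgmental $\beta$-law, $h$ is a strict morphism from $\alpha_i$ to $\pi^\sharp$, so it carries $\alpha_i^\flat$ strictly to $\pi$.

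Hence $(X,w) \mapsto (\lift(X), h(w))$ induces a map $\Ty_i' \to \Ty_{i+1}'$ that lies over $\Ty_i \to \Ty_{i+1}$ and preserves the type forming operations. On terms it is the lifting map of $\Ty$, so it preserves all of $T$. Thus $\Ty'$ is a cwf hierarchy and $d : \Ty' \to \Ty$ is a morphism.

\emph{Universes.}
Let $\UU_i'$ be the code for $V_i$ in $V_{i+1}$. Its terms in context $\Gamma$ are $\Tm_{i+1}(\Gamma, V_i) = \Ty_i'(\Gamma)$, so we take $\El_i'$ to be the identity.

\emph{Truncation and univalence.}
The morphism $d$ sends the statement that $A \in \Ty_i'(\Gamma)$ is $n$-truncated to the same statement about $d_i(A)$. A proof of the latter is a component of $A$, which makes it natural in $\Gamma$. Likewise, $d$ sends the statement that $\UU_i'$ is univalent for $(n-1)$-types to the same statement about $V_i$, which we have proved. As terms are shared, both statements hold in $\Ty'$.
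\end{proof}

\begin{corollary} \label{cor:consistency}
Let $T$ be $n$-benign and include function extensionality. If Martin-L\"of type theory with type formers $T$, univalence for $(n-1)$-types, and partially propositional W-types is consistent, then so is the theory with type formers $T$, univalence for $(n-1)$-types, and all types $n$-truncated. In particular, for the basic type formers and function extensionality, the latter theory is consistent.
\end{corollary}

\begin{proof}
The empty type has the same closed terms in $\Ty'$ as in $\Ty$, which gives the first claim. For the second, we use Example~\ref{ex:benign} and the same semantic input as~\cite{SV}. The cubical models~\cite{cchm,chm,cavallo-harper} interpret a hierarchy of univalent universes and higher inductive families with judgmental $\beta$-laws for point constructors, and their empty type has no closed term.
\end{proof}

The second claim extends in the same way to any $n$-benign type formers that such a model supports. For $n = 0$, it says that UIP is consistent with univalence for propositions.

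\section{Related Work and Conclusion}
\label{sec:related}

\subsection{Related Work}

The closest work is that of Sattler and Vezzosi~\cite{SV}. The results, the family $W$, the conditions on containers and type formers, the outer induction in Theorem~\ref{thm:truncated}, and the construction in Section~\ref{sec:model} are theirs. So is the observation that $\UU^Q$ is $Q$-contractible, which they use to define codes for equality.

Section~\ref{sec:connected} specializes ideas from the theory of modalities of Rijke, Shulman and Spitters~\cite{modalities}. The $Q$-contractible and $Q$-connected types are the modal and connected types of the closed modality of $Q$. Lemma~\ref{lem:paths} expresses the left exactness of this modality. Its proof follows the characterizations in~\cite[Section~3]{modalities}, among which is the constancy of modal families over connected types. Lemma~\ref{lem:push} is a form of the fact that left exact modalities preserve truncation levels. A footnote in~\cite{SV} mentions that fact as an alternative for one step of the case $n = 0$, after the identity types have been computed. Lemma~\ref{lem:constructor} adapts the passage from an induction principle to connectedness in~\cite[Lemma~7.5.7]{hott}, with a product over test types in place of a modal operator. Our contribution is to apply these ideas to the point constructor itself, which makes both the computation of identity types and the pushout theorem unnecessary.

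Kraus and von Raumer~\cite{kraus-raumer} and W\"arn~\cite{warn} give general methods for path spaces of pushouts. Clough~\cite[Proposition~4.1.1]{clough} shows that pushouts along monomorphisms preserve $n$-truncated objects in an $\infty$-topos. These results bear on the pushout step of~\cite{SV}, but they do not treat the recursive family $W$. The iterative sets studied in~\cite{iterative} form a $0$-truncated universe of sets without a path constructor. That universe is not univalent for propositions, since distinct singletons decode to equivalent types.

\subsection{Conclusion}

We reproved the theorem of Sattler and Vezzosi that models of partially univalent $n$-truncated type theory exist, for every $n \geq 0$ and every $n$-benign choice of type formers. The truncation level of the universe follows from the connectedness of its point constructor, and no description of its identity types is needed. This part of the argument works over any index type and uses univalence only for contractible types. Univalence for $(n-1)$-types enters only when the index type is taken to be a universe.

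\end{document}
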